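# A short proof of the Lam–Lou theorem on concentration at the slowest dispersal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Lou proved that the steady states of a mutation–selection model for dispersal concentrate at the lowest diffusion rate as the mutation rate tends to zero, with an Airy profile in the trait variable. We give a short proof of their full theorem under the same hypotheses. One differential inequality, for the spatial $L^2$ norm of the solution at a fixed trait, gives both the limit of the total density and the decay in the trait. Testing the equation against the total density then gives the Airy equation.

## 1. Introduction

Let $D\subset\mathbb R^N$ be a bounded smooth domain, let $0<a<b$, and put $\Omega=D\times(a,b)$. As in [LL], assume that

$$m\in C(\overline D)\ \text{ is non-constant},\qquad \int_D m>0 .$$

We study positive solutions $u=u_\epsilon(x,\alpha)$ of

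$$
\begin{cases}
\alpha\Delta u+\epsilon^2u_{\alpha\alpha}+(m(x)-\hat u(x))\,u=0&\text{in }\Omega,\\
\partial_nu=0&\text{on }\partial D\times(a,b),\\
u_\alpha=0&\text{on }D\times\{a,b\},
\end{cases}
\qquad \hat u(x)=\int_a^b u(x,\alpha)\,d\alpha .
\tag{1}
$$

Here $\Delta$ and $\nabla$ act in $x$. Solutions are understood in the usual strong sense: $u\in W^{2,p}(\Omega)$ for every $p<\infty$. Thus $u\in C^1(\overline\Omega)$, and $u>0$ on $\overline\Omega$ by reflection in $\alpha$, the strong maximum principle and Hopf's lemma.

Let $\theta$ be the unique positive solution (see [CC]) of

$$a\Delta\theta+(m-\theta)\theta=0\ \text{ in }D,\qquad \partial_n\theta=0\ \text{ on }\partial D. \tag{2}$$

It is non-constant because $m$ is. Let $\sigma^*(\alpha)$ be the principal Neumann eigenvalue of $-\alpha\Delta+\theta-m$, and let $-A_0$ be the first negative zero of the derivative of the Airy function $\mathrm{Ai}$. Put $a_1=(\sigma^*)'(a)$ and $a_0=a_1^{2/3}A_0$. Let $\eta^*$ be the positive solution of

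$$\eta''+(a_0-a_1s)\eta=0\ \ (s>0),\qquad \eta'(0)=0=\eta(\infty),\qquad\int_0^\infty\eta=1. \tag{3}$$

**Theorem.** *Fix any $\bar\epsilon>0$. There are $C,c>0$, depending only on $D,m,a,b,\bar\epsilon$, such that every positive solution of (1) with $0<\epsilon\le\bar\epsilon$ satisfies*

$$\|\hat u_\epsilon-\theta\|_{L^2(D)}\le C\epsilon^{1/3}, \tag{i}$$

$$u_\epsilon(x,\alpha)\le C\epsilon^{-2/3}\exp\!\big(-c(\alpha-a)^{3/2}/\epsilon\big)\quad\text{in }\Omega. \tag{ii}$$

*Moreover, as $\epsilon\to0$, we have $\hat u_\epsilon\to\theta$ in $C^1(\overline D)$ and*

$$\sup_{a\le\alpha\le b}\Big\|\epsilon^{2/3}u_\epsilon(\cdot,\alpha)-\theta\,\eta^*\Big(\frac{\alpha-a}{\epsilon^{2/3}}\Big)\Big\|_{C^1(\overline D)}\to0. \tag{iii}$$

This contains the main theorem of Lam and Lou [LL, Theorem 2.3]. That theorem asserts $\hat u_\epsilon\to\theta$, the convergence (iii) in $L^\infty(\Omega)$, and the bound

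$$u_\epsilon\le C_\beta\,\epsilon^{-2/3}\exp\big(-\beta(\alpha-a)\epsilon^{-2/3}\big)\qquad\text{for every }\beta>0 .$$

The last bound follows from (ii), since $\beta s-cs^{3/2}$ is bounded above for $s\ge0$.

An upper bound on $\epsilon$ is implicit in [LL] and is necessary. Indeed, dividing (1) by $u$ and integrating gives $\int_D\hat u_\epsilon\ge\int_Dm>0$, so $u_\epsilon\le C\epsilon^{-2/3}$ cannot hold as $\epsilon\to\infty$.

### Earlier work

Selection for slow dispersal goes back to Hastings [H] and Dockery, Hutson, Mischaikow and Pernarowski [DHMP]. Two approaches to the continuous-trait steady state are known.

Lam and Lou [LL] divide $u_\epsilon$ by the principal eigenfunction of $-\alpha\Delta+\hat u_\epsilon-m$, which depends on both $\alpha$ and $\epsilon$. They need uniform bounds on its $\alpha$-derivatives and continuity of the eigenpair under weak convergence of the potential. They also use Harnack inequalities and two blow-up arguments, each ending with a Liouville theorem on a cylinder. The first blow-up shows that limits of $\hat u_\epsilon-m$ are non-constant. The second gives uniform convergence of the profile.

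Independently, Perthame and Souganidis [PS] proved convergence to a Dirac mass for a periodic version of the model, with $D$ convex and $m$ positive and $C^1$. They use Bernstein estimates and a constrained Hamilton–Jacobi equation. They identify the limit of $\epsilon\log u_\epsilon$ and note the exponent $3/2$, but they do not obtain the profile (iii).

Later papers treat stability and uniqueness [L], conditional dispersal [HLL], the time-dependent problem [LLP] and numerical methods [HR]. I know of no earlier proof of the full theorem that is simpler than the one in [LL].

### What is new

The contribution is the proof, which rests on two observations.

1. One can prove $\hat u_\epsilon\to\theta$ directly, before knowing anything about concentration (Lemma 3). Non-degeneracy then reduces to the fact that $\theta$ is non-constant, and decay in the trait reduces to a comparison for a scalar ODE.
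2. Testing the equation against $\hat u_\epsilon$ cancels all singular terms exactly (identity (16)). The Airy equation is the limit of this identity.

As a result, the proof uses no $\epsilon$-dependent eigenfunction, Harnack inequality, Liouville theorem or viscosity solution. The rate (i), the sharper tail (ii) and the $C^1$ convergence come at no extra cost.

Several ingredients are borrowed. The scaling, both devices in Lemma 1 and the reflection in Lemma 4 appear in [LL], where the bound on $\hat u_\epsilon$ is credited to an idea of Turanova [T]. Differential inequalities for cross-sectional norms go back to Carleman [C]. The last step of Lemma 3 is a quantitative form of the uniqueness argument of Brezis and Oswald [BO]. Everything needed from these sources is proved below.

## 2. Standard tools

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D)$.

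**Two consequences of Rellich's theorem.** Let $\Lambda>0$, and let $w$ be a bounded vector field on $D$ that is not zero almost everywhere. The Ehrling and Poincaré inequalities state that, for $z\in H^1(D)$,

$$\Lambda\|z\|^2\le\|\nabla z\|^2+C_\Lambda\|z\|_{L^1}^2,\qquad \|z\|^2\le C_w\big(\|\nabla z\|^2+\|zw\|^2\big). \tag{4}$$

**Local elliptic regularity.** Let $k:[-1,1]\to[a,b]$ be $\Lambda$-Lipschitz and let $\|h\|_{L^\infty(D)}\le\Lambda$. Let $V$ be a strong solution of $k(t)\Delta V+V_{tt}=hV$ in $D\times(-1,1)$, with $\partial_nV=0$ on $\partial D\times(-1,1)$. Then

$$\|V(\cdot,0)\|_{C^{1,1/2}(\overline D)}\le C(D,a,b,\Lambda)\,\|V\|_{L^2(D\times(-1,1))}. \tag{5}$$

This is the local $W^{2,p}$ estimate [ADN, §15] combined with Sobolev embedding, applied finitely many times on shrinking cylinders.

**Picone's identity.** Multiplying (2) by $z^2/\theta$ and integrating gives

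$$P(z):=\int_D\big(a|\nabla z|^2+(\theta-m)z^2\big)=a\Big\|\nabla z-z\frac{\nabla\theta}{\theta}\Big\|^2,\qquad z\in H^1(D).$$

Hence $P\ge0$, and $P$ vanishes exactly on the multiples of $\theta$. Since $\theta$ is non-constant, (4) with $w=\nabla\theta/\theta$ gives a constant $c_0>0$ such that

$$P(z)+(b-a)\|\nabla z\|^2\ge c_0\|z\|_{H^1}^2. \tag{6}$$

We also need the standard formula

$$a_1=\|\nabla\theta\|^2/\|\theta\|^2>0. \tag{7}$$

To check it, let $\alpha>a$ and let $z_\alpha\ge0$ attain $\sigma^*(\alpha)=\min_{\|z\|=1}\{P(z)+(\alpha-a)\|\nabla z\|^2\}$. We have $\sigma^*(a)=0$, and comparison with $\theta/\|\theta\|$ gives

$$\|\nabla z_\alpha\|^2\le\frac{\sigma^*(\alpha)}{\alpha-a}\le\frac{\|\nabla\theta\|^2}{\|\theta\|^2}.$$

As $\alpha\downarrow a$, we have $P(z_\alpha)\le\sigma^*(\alpha)\to0$, so $z_\alpha\rightharpoonup\theta/\|\theta\|$ in $H^1$. Weak lower semicontinuity now gives (7).

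## 3. Proof of the theorem

Constants $C,c>0$ depend only on $D,m,a,b,\bar\epsilon$ and may change from line to line. Put

$$\delta=\epsilon^{2/3},\qquad L=\frac{b-a}{\delta}\ \ge\ \ell:=\frac{b-a}{\bar\epsilon^{2/3}},\qquad M=\max_{\overline D}m>0,$$

$$U(x,s)=\delta\,u_\epsilon(x,a+\delta s),\qquad \rho=\hat u_\epsilon=\int_0^LU\,ds,\qquad R=\int_0^LsU\,ds.$$

We write $U(s)$ for $U(\cdot,s)$. Equation (1) becomes

$$\delta U_{ss}=-(a+\delta s)\Delta U+(\rho-m)U\quad\text{in }D\times(0,L), \tag{8}$$

with Neumann conditions on the whole boundary. Integrating in $s$ gives

$$\Delta(a\rho+\delta R)=(\rho-m)\rho\ \text{ in }D,\qquad\partial_n(a\rho+\delta R)=0\ \text{ on }\partial D. \tag{9}$$

For $z\in H^1(D)$ define

$$q_\alpha(z)=\int_D\big(\alpha|\nabla z|^2+(\rho-m)z^2\big)=P(z)+(\alpha-a)\|\nabla z\|^2+\int_D(\rho-\theta)z^2. \tag{10}$$

This is affine and nondecreasing in $\alpha$.

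### Step 1. Two elementary bounds

**Lemma 1.** *We have $\rho\le bM/a$. Moreover, with $K=3/\ell^2+M\ell/(4a)$,*

$$q_a(z)\ge-K\delta\|z\|^2\qquad\text{for all }z\in H^1(D).$$

*Proof.* The function $v=a\rho+\delta R$ satisfies $a\rho\le v\le b\rho$. Testing (9) with $(v-bM)_+$ gives

$$\int_D(\rho-m)\,\rho\,(v-bM)_+\le0.$$

Wherever $v>bM$ we have $\rho>M$, so the integrand is positive there. Hence $v\le bM$, which gives the first claim.

Next let $Z(x,s)$ be Lipschitz. Multiplying (8) by $Z^2/U$ and integrating by parts gives

$$\int_0^L\big(\delta\|Z_s\|^2+q_{a+\delta s}(Z)\big)ds=\int_0^L\!\!\int_DU^2\Big(\delta\big|(Z/U)_s\big|^2+(a+\delta s)\big|\nabla(Z/U)\big|^2\Big)\ge0.$$

Take $Z=z(x)(\ell-s)_+$. For $z\in C^1(\overline D)$, and by density for $z\in H^1(D)$, we get

$$\delta\ell\|z\|^2+\frac{\ell^3}{3}q_a(z)+\frac{\delta\ell^4}{12}\|\nabla z\|^2\ge0.$$

If $q_a(z)\ge0$ there is nothing to prove. Otherwise $\|\nabla z\|^2\le(M/a)\|z\|^2$, and substituting this gives the second claim. ∎

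### Step 2. The differential inequality

Let $g(s)=\|U(s)\|>0$. Since $U\in H^2(0,L;L^2(D))$ and $U_s$ vanishes at both ends, we have $g\in H^2(0,L)$ and $g'(0)=g'(L)=0$. Differentiating $g^2$ gives

$$|g'|\le\|U_s\|,\qquad gg''+(g')^2=\|U_s\|^2+\langle U,U_{ss}\rangle .$$

So $gg''\ge\langle U,U_{ss}\rangle$, and (8) yields

$$\delta g''(s)\ \ge\ \frac{q_{a+\delta s}(U(s))}{g(s)}\qquad\text{for a.e. }s\in(0,L). \tag{11}$$

Integrating over $(0,L)$ and using $q_a\le q_{a+\delta s}$, we obtain

$$\int_0^L\frac{q_a(U(s))}{g(s)}\,ds\le0. \tag{12}$$

**Lemma 2.** *We have $\int_0^Lg\le C$ and $\max g\le C$.*

*Proof.* Use the first inequality in (4) with $\Lambda=(M+1)/a$, together with $\|z\|_{L^1}\le C\|z\|$. This gives

$$q_a(z)\ge a\|\nabla z\|^2-M\|z\|^2\ge\|z\|^2-C\|z\|_{L^1}\|z\|.$$

By (12) and Lemma 1,

$$\int_0^Lg\le C\int_0^L\|U(s)\|_{L^1}\,ds=C\int_D\rho\le C.$$

By (11) and Lemma 1, $g''\ge-Kg$. Integrating this over $(0,s)$ and over $(s,L)$ gives $|g'(s)|\le K\int_0^Lg\le C$. Each $s$ lies in a subinterval of $[0,L]$ of length $\ell$, so

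$$g(s)\le\ell^{-1}\int_0^Lg+\ell\max|g'|\le C.\qquad∎$$

### Step 3. The total density

**Lemma 3.** *We have $\|\rho-\theta\|^2\le C\delta$. That is, (i) holds.*

*Proof.* By Lemma 1 the quadratic form $q_a+K\delta\|\cdot\|^2$ is nonnegative. Its square root $\nu$ is therefore a continuous seminorm on $H^1(D)$. Apply the triangle inequality to $\rho=\int_0^LU(s)\,ds$, then Cauchy–Schwarz, then (12):

$$q_a(\rho)\le\nu(\rho)^2\le\Big(\int_0^L\nu(U)\,ds\Big)^2\le\int_0^L\frac{\nu(U)^2}{g}\,ds\int_0^Lg\,ds\le K\delta\Big(\int_0^Lg\,ds\Big)^2 .$$

So $q_a(\rho)\le C\delta$ by Lemma 2, while $q_a(\theta)\ge-C\delta$ by Lemma 1. By (10) and $P(\theta)=0$,

$$C\delta\ge q_a(\rho)-q_a(\theta)=P(\rho)+\int_D(\rho-\theta)^2(\rho+\theta)\ge(\min\theta)\,\|\rho-\theta\|^2.\qquad∎$$

### Step 4. Decay in the trait

**Lemma 4.** *For $0\le s\le L$,*

$$\|U(s)\|_{C^{1,1/2}(\overline D)}\le Ce^{-cs^{3/2}}. \tag{13}$$

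*In particular, (ii) holds.*

*Proof.* By Hölder's and Sobolev's inequalities,

$$\Big|\int_D(\rho-\theta)z^2\Big|\le\|\rho-\theta\|_{L^{N+1}}\|z\|^2_{L^{2+2/N}}\le C\|\rho-\theta\|_{L^{N+1}}\|z\|_{H^1}^2 .$$

Lemmas 1 and 3 give $\int_D|\rho-\theta|^{N+1}\le C\delta$. By (6) and (10), there is therefore $\epsilon_0>0$ such that $q_b(z)\ge\frac{c_0}{2}\|z\|^2$ whenever $\epsilon\le\epsilon_0$. For such $\epsilon$, with $c_1=c_0/(2(b-a))$,

$$q_{a+\delta s}(z)=\Big(1-\frac sL\Big)q_a(z)+\frac sL\,q_b(z)\ge\delta(c_1s-K)\|z\|^2 .$$

Thus (11) gives

$$g''\ge(c_1s-C_1)\,g\quad\text{on }(0,L) \tag{14}$$

with $C_1=K$. If $\epsilon_0<\epsilon\le\bar\epsilon$, then $L\le C$, and (14) follows from $g''\ge-Kg$ after enlarging $C_1$.

Suppose $4C_1/c_1\le r\le L$, and put $\kappa=\sqrt{c_1r}/2$. By (14), $g''\ge\kappa^2g$ on $(r/2,L)$. Since $g'(L)=0$, the one-dimensional maximum principle gives

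$$g(s)\le g(r/2)\,\frac{\cosh\big(\kappa(L-s)\big)}{\cosh\big(\kappa(L-r/2)\big)}\qquad(r/2\le s\le L).$$

Taking $s=r$ gives $g(r)\le2e^{-\kappa r/2}\max g$. By Lemma 2, which also covers $r<4C_1/c_1$,

$$g(r)\le Ce^{-cr^{3/2}}\qquad(0\le r\le L).$$

It remains to pass from $L^2$ to $C^{1,1/2}$. Extend $U$ and the coefficient $a+\delta s$ from $[0,L]$ to even, $2L$-periodic functions of $s$. The extension is still a strong solution of (8), because $U_s=0$ at $0$ and $L$.

Fix $s\in[0,L]$ and set $V(x,t)=U(x,s+\sqrt\delta\,t)$. Then $k(t)\Delta V+V_{tt}=(\rho-m)V$, where $k$ takes values in $[a,b]$ and has Lipschitz constant $\delta^{3/2}\le\bar\epsilon$. By (5) and Lemma 1,

$$\|U(s)\|_{C^{1,1/2}(\overline D)}\le C\max\big\{g(r):r\in[0,L],\ |r-s|\le\sqrt\delta\,\big\}.$$

Since $\sqrt\delta\le\bar\epsilon^{1/3}$, this gives (13) with a smaller $c$. ∎

### Step 5. The Airy profile

**Compactness.** Testing (8) with $U$ gives

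$$\delta\int_0^L\|U_s\|^2\,ds+\int_0^Lq_a(U)\,ds\le0 .$$

Combining this with Lemma 1 gives the first bound below, and combining it with (10) gives the second. In both we also use (13).

$$\int_0^L\|U_s\|^2\,ds\le K\int_0^Lg^2\le C,\qquad \int_0^LP(U)\,ds\le\int_0^L\!\!\int_D(\theta-\rho)U^2\le C\|\rho-\theta\|. \tag{15}$$

By the first bound, the maps $s\mapsto U(s)$ are equicontinuous into $L^2(D)$. By (13), they take values in a fixed compact subset of $C^1(\overline D)$. On such a set the $L^2$ and $C^1$ metrics are uniformly equivalent, so the maps are also equicontinuous into $C^1(\overline D)$.

Take any sequence of solutions with $\epsilon\to0$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a continuous map $U_0:[0,\infty)\to C^1(\overline D)$. The tail bound (13) improves this to

$$\sup_{0\le s\le L}\|U(s)-U_0(s)\|_{C^1(\overline D)}\to0.$$

By dominated convergence, (13) also gives $\rho\to\int_0^\infty U_0\,ds$ and $R\to\int_0^\infty sU_0\,ds$ in $C^1(\overline D)$.

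**Separation of variables.** The second bound in (15), Lemma 3 and Fatou's lemma give $\int_0^\infty P(U_0)\,ds=0$. By continuity, $P(U_0(s))=0$ for every $s$. Hence $U_0(x,s)=\theta(x)\eta(s)$, where $\eta\ge0$ is continuous and tends to $0$ at infinity.

By Lemma 3 the limit of $\rho$ is $\theta$, so $\int_0^\infty\eta=1$. Thus, in $C^1(\overline D)$,

$$\rho\to\theta,\qquad R\to\mu\theta,\qquad\text{where }\ \mu=\int_0^\infty s\,\eta(s)\,ds>0 .$$

**An exact identity.** Test (8) with $\rho$, and test (9) with $U(s)$:

$$\delta\langle U_{ss},\rho\rangle=(a+\delta s)\langle\nabla U,\nabla\rho\rangle+\langle(\rho-m)U,\rho\rangle,$$

$$0=\langle\nabla U,a\nabla\rho+\delta\nabla R\rangle+\langle(\rho-m)\rho,U\rangle .$$

Subtracting and dividing by $\delta$, we find

$$\frac{d^2}{ds^2}\langle U(s),\rho\rangle=\big\langle\nabla U(s),\,s\nabla\rho-\nabla R\big\rangle. \tag{16}$$

Integrate (16) twice from $0$, using $U_s(0)=0$, and pass to the limit:

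$$\|\theta\|^2\big(\eta(s)-\eta(0)\big)=\|\nabla\theta\|^2\int_0^s(s-t)(t-\mu)\,\eta(t)\,dt .$$

By (7), this says that

$$\eta''=a_1(s-\mu)\,\eta,\qquad\eta'(0)=0 .$$

**Identification of $\eta$.** The solutions of $f''(y)=yf(y)$ that are bounded as $y\to+\infty$ are the multiples of $\mathrm{Ai}$, and $\mathrm{Ai}>0$ on $[0,\infty)$. So $\eta$ is a positive multiple of $\mathrm{Ai}(a_1^{1/3}s-A)$, where $A=a_1^{1/3}\mu>0$.

Since $\eta'(0)=0$, we have $\mathrm{Ai}'(-A)=0$. Since $\eta\ge0$, we have $\mathrm{Ai}''(y)=y\,\mathrm{Ai}(y)\le0$ on $[-A,0]$, with equality only at isolated points. Hence $\mathrm{Ai}'<0$ on $(-A,0]$, and $-A$ is the first negative zero of $\mathrm{Ai}'$.

Therefore $A=A_0$ and $a_1\mu=a_1^{2/3}A_0=a_0$. So $\eta$ solves (3), and $\eta=\eta^*$.

The limit does not depend on the subsequence. This proves (iii) and the convergence $\hat u_\epsilon\to\theta$ in $C^1(\overline D)$, and completes the proof of the theorem. ∎
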